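\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
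\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stabilization by a single damper]{Arbitrary networks of geometrically exact beams: stabilization by a single damper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite networks of geometrically exact beams with rigid joints. The graph may have cycles and any number of clamped or free ends. The beams may be curved, anisotropic and inhomogeneous, and their elastic law may be nonlinear. We multiply the density and the stiffness of each beam by two positive factors, and prove that for almost every choice of these factors a velocity feedback at any one unclamped node stabilizes the whole structure. Small regular data generate global solutions that decay polynomially, and faster than any power if the data are smooth. For a linear elastic law on a tree, or on a graph with two dampers on each cycle, $H^3$ regularity suffices and the energy of $H^m$ data is $O(t^{-m+\epsilon})$. The exponent $m$ cannot be improved, the exceptional set of factors can be dense, and exponential stabilization by nodal dampers is in general impossible.
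\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Trusses, deployable masts and space frames are assembled from slender beams. They owe their stiffness to closed cells and multiple supports, and they offer few places where an actuator can be mounted. A basic question about their vibrations is therefore whether a few dampers can bring the entire structure to rest.

Light members move far from their rest position. They are then described by the \emph{geometrically exact beam model} of Reissner \cite{Reissner} and Simo \cite{Simo}; see \cite{Antman} for general elastic laws. In the \emph{intrinsic} formulation of Hodges \cite{Hodges}, the unknowns are the velocities and the internal forces and moments. They obey a first-order hyperbolic system of twelve equations, which is semilinear if the elastic law is linear and quasilinear otherwise. Rodriguez \cite{Rod} derived the conditions that this system satisfies at a rigid joint, proved local exponential stability for a star with a damper at every end, and asked what happens if one damper is taken away.

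Here we take away all the dampers but one, and we replace the star by an arbitrary graph. Three obstacles appear. First, high-frequency waves can stay almost trapped on a cycle or between two supports, so that in general there is no uniform decay rate and no Lyapunov functional of the kind used in \cite{BC,Rod}. Second, the decay that remains costs derivatives, and so does not pass automatically to the nonlinear system. Third, a statically indeterminate structure carries self-stresses, which no velocity feedback detects.

\subsection{Our contributions}
We fix the graph and the beams, and vary only two numbers per beam: a density factor and a stiffness factor.
\begin{itemize}
\item Theorem \ref{thm:lin} gives, for almost every choice of these factors, a polynomial resolvent bound for the linearized network with a single damper. No condition is placed on the wave speeds, which may vary, coincide or cross.
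\item Theorem \ref{thm:main}, the main result, gives global existence and decay for the nonlinear network with small data. It covers every smooth hyperelastic law that is nondegenerate at rest. In particular, one damper prevents small smooth motions from forming shocks anywhere in the structure.
\item Proposition \ref{prop:sharp} shows that ``almost every'' cannot be replaced by ``every'', nor ``polynomial'' by ``exponential'', and that the rate obtained for linearly elastic trees is optimal in that class.
\end{itemize}

\subsection{Outline}
Section \ref{sec:model} contains the model, the results and a discussion of earlier work. Section \ref{sec:mech} deals with configurations and self-stresses. Theorems \ref{thm:lin} and \ref{thm:main} are proved in Sections \ref{sec:lin} and \ref{sec:nonlin}, and Proposition \ref{prop:sharp} in Appendix \ref{app}.

\subsection{Notation}
For $b\in\R^3$, $\widehat b$ is the matrix of $b\times{}\cdot{}$. We identify $u=(u_1,u_2)\in\R^3\times\R^3$ with the element $\left[\begin{smallmatrix}\widehat u_2&u_1\\0&0\end{smallmatrix}\right]$ of the Lie algebra of the group $\mathrm{SE}(3)$ of rigid motions. The commutator is then $[u,w]=\ad_uw$, where
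\[
\ad_u=\begin{bmatrix}\widehat u_2&\widehat u_1\\0&\widehat u_2\end{bmatrix}.
\]
Identity matrices are written $\mathbb I$. The symbols $\bL^2$, $\bH^m$, $\bW^{k,\infty}$ denote products, over the edges, of the corresponding spaces of functions with twelve components. The positive constants $c,C$ may change from line to line.

\section{The model and main results}\label{sec:model}

\subsection{The model}
A \emph{network} is a finite connected graph $\cG$, with edges $j\in\cI=\{1,\dots,N\}$ and nodes $n\in\cN$, together with a possibly empty set $\cN_C$ of \emph{clamped} nodes. Clamped nodes are \emph{simple}, that is, of degree one. We put $\cN_F=\cN\setminus\cN_C$. The two ends of an edge are distinct. Several edges may join the same two nodes, and two such edges count as a cycle.

The edge $j$ is identified with $[0,\ell_j]$, and $\cI_n$ is the set of edges incident to $n$. For $j\in\cI_n$, $f_j(n)$ is the value of a function $f_j$ at the end located at $n$. We set $\nu_j(n)=-1$ if this end is $x=0$, and $\nu_j(n)=1$ if it is $x=\ell_j$.

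The beam $j$ is described by three $C^\infty$ functions. The first is its centerline at rest $p_j(x)\in\R^3$. The centerlines agree at the nodes, and we put $\tau_j=(p_j',0)\in\R^6$. The other two are its mass matrix $\bM_j(x)$ and its complementary elastic energy
\[
\Phi_j(x,z)=\tfrac12\langle\bC_j(x)z,z\rangle+O(|z|^3),\qquad z\in\R^6.
\]
The $6\times6$ matrices $\bM_j(x)$ and $\bC_j(x)$ are symmetric and positive definite. We set
\[
q=0\ \text{ if all the $\Phi_j$ are quadratic in $z$ (linear elastic law)},\qquad q=1\ \text{ otherwise}.
\]

We multiply the density of the beam $j$ by $\rho_j>0$ and its stored elastic energy by $\kappa_j>0$. This does not alter the shape of the structure. The state of the beam is $y_j=(v_j,z_j)$, where $v_j\in\R^6$ collects the linear and angular velocities and $z_j\in\R^6$ the internal forces and moments. With the strain $\gamma_j=(\nabla_z\Phi_j)(x,z_j/\kappa_j)$, the governing equations are
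\begin{equation}\label{eq:pde}
\begin{cases}
\rho_j\bM_j\partial_tv_j=\partial_xz_j-\ad_{\tau_j+\gamma_j}^\intercal z_j+\rho_j\ad_{v_j}^\intercal\bM_jv_j,\\[2pt]
\partial_t\gamma_j=\partial_xv_j+\ad_{\tau_j+\gamma_j}v_j,
\end{cases}
\qquad j\in\cI,
\end{equation}
and the nodal conditions are
\begin{equation}\label{eq:nodal}
\begin{cases}
v_j(n)=:v(n)\text{ does not depend on }j\in\cI_n,&n\in\cN,\\[2pt]
v(n)=0,&n\in\cN_C,\\[2pt]
\sum_{j\in\cI_n}\nu_j(n)z_j(n)=-K_nv(n),&n\in\cN_F.
\end{cases}
\end{equation}
The constant matrices $K_n$ are symmetric and positive semi-definite. We call $n$ \emph{damped} if $K_n$ is positive definite. The case we have in mind is that of one damped node, with $K_n=0$ elsewhere. For $q=0$ this is the system of \cite{Rod}, up to the rotation of the variables described in Subsection \ref{sub:config}. We often omit the index $j$.

The linearization of \eqref{eq:pde} at $y=0$ is $\partial_ty=\mathbb Ay$, where
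\[
\mathbb Ay=Q_0^{-1}\big(\partial_xz-\ad_\tau^\intercal z,\ \partial_xv+\ad_\tau v\big),\qquad Q_0=\diag(\rho\bM,\kappa^{-1}\bC).
\]
We equip the complex space $\bL^2$ with the energy norm $\|y\|^2=\sum_j\int_0^{\ell_j}\langle Q_0y,y\rangle\,dx$. We denote by $\cA$ the restriction of $\mathbb A$ to the functions in $\bH^1$ that satisfy \eqref{eq:nodal}.

\subsection{Main results}
The rest configuration $G_*\colon\cG\to\mathrm{SE}(3)$ is the translation by $p_j(x)$. A \emph{configuration} is a continuous map $G\colon\cG\to\mathrm{SE}(3)$ which is $C^1$ on each edge and equals $G_*$ at the clamped nodes. Its strain is $G^{-1}\partial_xG-\tau$.

\begin{definition}\label{def:adm}
Let $m\ge1$. A real datum $y^0\in\bH^m$ is \emph{admissible of order $m$} if
\begin{enumerate}[label=(\roman*)]
\item the functions $\partial_t^ky|_{t=0}$, $0\le k\le m-1$, computed from $y^0$ by means of \eqref{eq:pde}, satisfy \eqref{eq:nodal};
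\item the strain $\gamma^0$ of $y^0$ is the strain of a configuration $G^0$.
\end{enumerate}
\end{definition}

Condition (i) is the usual compatibility condition. Condition (ii) says that the deformed beams fit together and fit their supports. It holds for all data given in terms of positions and rotations. Both conditions hold, for instance, for small smooth displacements and velocities that vanish near the nodes.

\begin{theorem}[Resolvent bound for arbitrary networks]\label{thm:lin}
For every network of beams there are a number $\alpha_0\ge2$ and a set $\mathcal P\subset(0,\infty)^{2N}$, whose complement has Lebesgue measure zero, with the following property. Let $(\rho,\kappa)\in\mathcal P$, and let $(K_n)$ be any feedback with at least one damped node. Then $\cA$ has no spectrum on $i\R\setminus\{0\}$, and for every $\alpha>\alpha_0$,
\begin{equation}\label{eq:res}
\|(i\omega-\cA)^{-1}\|=O(|\omega|^\alpha)\qquad\text{as }|\omega|\to\infty.
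\end{equation}
If every cycle passes through at least two damped nodes, in particular if $\cG$ is a tree, then \eqref{eq:res} holds for every $\alpha>2$.
\end{theorem}

\begin{theorem}[Stabilization by a single damper]\label{thm:main}
Let $(\rho,\kappa)\in\mathcal P$, suppose that at least one node is damped, and let $\alpha>2$ be such that \eqref{eq:res} holds. Let $m>\alpha+2q+\frac12$ be an integer. Then there are $\varepsilon,C>0$ such that, for every $y^0$ admissible of order $m$ with $\|y^0\|_{\bH^m}\le\varepsilon$, System \eqref{eq:pde}--\eqref{eq:nodal} has a unique solution $y\in\bigcap_{k=0}^mC^k([0,\infty);\bH^{m-k})$ with $y(0)=y^0$, and
\begin{equation}\label{eq:decay}
\|y(t)\|_{\bH^m}\le C\|y^0\|_{\bH^m},\qquad
\|y(t)\|\le C(1+t)^{-(m-q)/\alpha}\|y^0\|_{\bH^m}\qquad(t\ge0).
\end{equation}
The configuration converges uniformly to $G_*$ if some node is clamped, and to a rigid displacement of $G_*$ otherwise. If moreover $y^0$ is admissible of every order, then all Sobolev norms of $y(t)$ decay faster than any power of $t$.
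\end{theorem}

Thus, for a tree with one damper, or a graph with two dampers on each cycle, one can take any $m\ge3$ if $q=0$ and any $m\ge5$ if $q=1$. When $q=0$, the energy $\|y(t)\|^2$ is then $O(t^{-m+\epsilon})$ for each $\epsilon>0$, provided the datum is small enough.

\begin{remark}
A beam whose ends meet is covered by cutting it into two edges, each with its own factors. A clamped joint of several beams is covered by splitting it into simple nodes. If this disconnects the graph, the components do not interact and each needs its own damper.
\end{remark}

\begin{proposition}[Limits of nodal damping]\label{prop:sharp}
Let $q=0$.
\begin{enumerate}[label=\alph*)]
\item Suppose that the $\bM_j,\bC_j,\tau_j$ are constant, and that the number of independent cycles plus the number of clamped nodes is at least two. Then, whatever $(\rho,\kappa)$ and $(K_n)$, there are no $C,\beta>0$ such that all small admissible data of order $1$ generate global solutions with $\|y(t)\|_{\bH^1}\le Ce^{-\beta t}\|y^0\|_{\bH^1}$.
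\item Consider two beams occupying the segments $[-1,0]$ and $[0,1]$ of the first coordinate axis, with $\bM_j=\bC_j=\mathbb I$, clamped at $\pm1$ and with $K=\mathbb I$ at $0$. If $(\rho_1\kappa_2/\rho_2\kappa_1)^{1/2}$ is rational, there are nonzero smooth time-periodic solutions with arbitrarily small admissible data. For any $(\rho,\kappa)$ and $m\ge1$, if $\|y(t)\|\le Ct^{-\beta}\|y^0\|_{\bH^m}$ for all small admissible data of order $m$, then $\beta\le m/2$.
\end{enumerate}
\end{proposition}

\subsection{Brief state of the art}
The closest work is \cite{Rod}. It extends to stars the local exponential stabilization of one beam proved in \cite{RL}, whose region of attraction is studied in \cite{Artola}. A network of geometrically exact beams with a cycle is considered in \cite{LRW}, where the aim is to control the profile at one node rather than the state. For linear networks of beams we refer to \cite{LLS}.

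For quasilinear hyperbolic systems, undamped small solutions typically break down \cite{Lax}. Boundary damping prevents this under a strict dissipativity condition \cite{GL,CBA,BC}. Such conditions give exponential decay, which is not available in the present generality.

Weak damping has been studied mostly for linear strings. Polynomial decay under Diophantine conditions is known for a string damped at one point \cite{JTZ}, and for stars and certain trees \cite{AJ,DZ,VZ}. The resonance used in Proposition \ref{prop:sharp} b) is the classical one from this literature. Ammari, Duca, Joly and Le Balc'h \cite{ADJL} show that, with Dirichlet ends, uniform decay requires damping on every cycle and on every path between two ends. They expect polynomial decay otherwise, and treat an example \cite[Sec.~7.4]{ADJL}. For the Laplacian on a graph, generic non-vanishing of eigenfunctions at the vertices is proved in \cite{BL,Alon}, and almost trapped waves are studied in \cite{CT}. These three works are about scalar equations with explicit trigonometric solutions, and the non-vanishing results are qualitative. No explicit solutions are available for our beams. We know of no earlier result on stabilizing a nonlinear beam network with cycles from one node.

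Several ideas are borrowed from elsewhere. Lemma \ref{lem:dir} c) is an estimate of Wegner's type \cite{Wegner}, and the use of fractional moments comes from \cite{AM}. Eliminating the frequency through polynomial approximation is in the spirit of \cite{BG}. Combining a high-order energy estimate with decay in a low norm is the scheme of \cite{KP}. The main new ingredient is the determinant of Lemma \ref{lem:cycle}, which locates the dangerous frequencies without involving the impedance of one beam.

\section{Mechanical setting and self-stresses}\label{sec:mech}

\subsection{Configurations}\label{sub:config}
Let $\mathbf p_j,\mathbf R_j$ be the position of the centerline and the orientation of the cross sections, and let $R_j$ be the orientation at rest. The rigid joint conditions of \cite{Rod} say that the rigid motion $G$ with translation part $\mathbf p_j$ and rotation part $\mathbf R_jR_j^\intercal$ is continuous on $\cG$. One computes
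\[
G^{-1}\partial_tG=v,\qquad G^{-1}\partial_xG=\tau+\gamma,
\]
where $v,\gamma$ are the body-attached velocities and strains multiplied by $\diag(R_j,R_j)$. Multiplying the forces and moments by the same matrix, and conjugating the mass, flexibility and feedback matrices by it, turns the system of \cite{Rod} into \eqref{eq:pde}--\eqref{eq:nodal}.

Conversely, let $y$ be a $C^1$ solution whose datum satisfies Definition \ref{def:adm} (ii). Define $G$ by $\partial_tG=Gv$ and $G(0)=G^0$. By \eqref{eq:nodal}, $G(t)$ is a configuration. The function $\chi=G^{-1}\partial_xG$ solves $\partial_t\chi=\partial_xv+\ad_\chi v$, and so does $\tau+\gamma$, with the same initial value. Hence $\chi=\tau+\gamma$: \emph{condition (ii) is preserved in time}.

\subsection{Self-stresses}\label{sub:self}
Integration by parts gives
\begin{equation}\label{eq:diss}
\re\langle\cA y,y\rangle=-\sum_{n\in\cN_F}\langle K_nv(n),v(n)\rangle,\qquad y\in D(\cA).
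\end{equation}
The adjoint $\cA^*$ is $-\mathbb A$ with the conditions \eqref{eq:nodal} for $-K_n$, so it is dissipative too. Therefore $\cA$ generates a contraction semigroup $S(t)$. Its resolvent is compact, and $\cA$ is skew-adjoint if all the $K_n$ vanish.

Suppose that a node $o$ is damped. If $\cA y=0$ or $\cA^*y=0$, then $v(o)=0$ and $v'+\ad_\tau v=0$, so $v=0$ on the connected graph. Thus $\ker\cA=\ker\cA^*$ consists of the \emph{self-stresses} $(0,z_*)$, where
\begin{equation}\label{eq:self}
z_*'=\ad_\tau^\intercal z_*,\qquad \sum_{j\in\cI_n}\nu_j(n)z_{*j}(n)=0\quad(n\in\cN_F).
\end{equation}
This is a finite-dimensional space of functions that are smooth on each edge. Let $\Pi$ be the orthogonal projection onto it, and $P=\mathbb I-\Pi$. Both projections commute with $\cA$, and the restriction $\cA_0$ of $\cA$ to $P\bL^2$ is invertible. The damper has no effect on $\Pi y$, but geometry makes this component quadratically small.

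\begin{lemma}\label{lem:slave}
If $\|y\|_\infty$ is small enough and the strain of $y$ is that of a configuration, then $\|\Pi y\|\le C\|y\|^2$.
\end{lemma}

\begin{proof}
Let $G$ be the configuration and $H=GG_*^{-1}$. We may assume that $H=\mathbb I$ at some node: if no node is clamped, multiply $G$ on the left by a constant. Since $H^{-1}H'=G_*\gamma G_*^{-1}$ and $H$ is continuous on $\cG$, we have $\|H-\mathbb I\|_{H^1}\le C\|y\|$ on each edge. Hence $G=G_*e^u$, where $u\colon\cG\to\R^6$ is continuous, vanishes on $\cN_C$, and satisfies $\|u\|_{H^1}\le C\|y\|$. Now
\[
\gamma=e^{-u}\tau e^u-\tau+e^{-u}(e^u)'=u'+\ad_\tau u+O(|u|^2+|u||u'|),
\]
and also $\gamma=\kappa^{-1}\bC z+O(|z|^2)$. For a self-stress of norm one we obtain
\[
\langle y,(0,z_*)\rangle=\sum_j\int_0^{\ell_j}\langle u'+\ad_\tau u,z_*\rangle\,dx+O(\|y\|^2).
\]
The sum vanishes, by integration by parts and \eqref{eq:self}.
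\end{proof}

\section{Time-harmonic waves and Proof of Theorem \ref{thm:lin}}\label{sec:lin}

We use as parameters the \emph{slowness} $s_j=(\rho_j/\kappa_j)^{1/2}$ and the \emph{impedance} $a_j=(\rho_j\kappa_j)^{1/2}$. The map $(\rho,\kappa)\mapsto(s,a)$ is a diffeomorphism of $(0,\infty)^{2N}$, so it preserves null sets. In terms of $\zeta=z/a_j$, the equation $\mathbb Ay=i\omega y$ on the edge $j$ reads
\begin{equation}\label{eq:ode}
v'=\lambda\bC_j\zeta-\ad_{\tau_j}v,\qquad \zeta'=\lambda\bM_jv+\ad_{\tau_j}^\intercal\zeta,
\end{equation}
with $\lambda=i\omega s_j$. The slowness thus enters only the differential equation, and the impedance only the nodal conditions.

\subsection{A single beam}

\begin{lemma}\label{lem:beam}
Let $\lambda\in\CC$, $h=\re\lambda$, and let $w=(v,\zeta)$ solve \eqref{eq:ode} on $[0,\ell]$. With constants independent of $\lambda$:
\begin{enumerate}[label=\alph*)]
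\item $|w(x)|\le Ce^{C|h|}|w(x')|$ for all $x,x'$;
\item if $h\ge1$, then $\re\langle v,\zeta\rangle(\ell)-\re\langle v,\zeta\rangle(0)\ge c\,(|w(0)|^2+|w(\ell)|^2)$;
\item if $h\ge1$, then $|w(0)|\le C|v(0)|+Ce^{-ch}|v(\ell)|$, and likewise with $0$ and $\ell$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=\langle\bC^{-1}v,v\rangle+\langle\bM^{-1}\zeta,\zeta\rangle$ and $\varphi=\re\langle v,\zeta\rangle$. By \eqref{eq:ode},
\[
E'=4h\varphi+O(E),\qquad \varphi'=h\big(\langle\bM v,v\rangle+\langle\bC\zeta,\zeta\rangle\big).
\]
Hence $|E'|\le C(1+|h|)E$, which gives a). Let $h\ge1$. Then $E(x)\ge e^{-Chx}E(0)$, so
\begin{equation}\label{eq:half}
\varphi(\ell/2)-\varphi(0)\ge ch\int_0^{\ell/2}E\,dx\ge c|w(0)|^2.
\end{equation}
In the same way $\varphi(\ell)-\varphi(\ell/2)\ge c|w(\ell)|^2$, and b) follows.

By b), $|w(0)|+|w(\ell)|\le C(|v(0)|+|v(\ell)|)$. So $w\mapsto(v(0),v(\ell))$ is a bijection from the solutions onto $\CC^{12}$, and by linearity it suffices to prove c) when $v(0)=0$. Then $\varphi(0)=0$. Since $\varphi'\ge ch\varphi$, \eqref{eq:half} gives $\varphi(\ell)\ge ce^{ch}|w(0)|^2$, while $\varphi(\ell)\le C|v(\ell)|^2$. The other end is treated symmetrically.
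\end{proof}

\subsection{The matrix of nodal conditions}
Let $O\subset\cN_F$ be a nonempty set of \emph{observed} nodes, and let $\lambda\in\CC^N$, $a\in\R^N$. Consider vectors
\[
X=\big((w_j(0))_{j\in\cI},\,(\xi_n)_{n\in\cN_F\setminus O}\big),\qquad w_j(0)\in\CC^{12},\quad \xi_n\in\CC^6.
\]
Let $w_j=(v_j,\zeta_j)$ be the solution of \eqref{eq:ode} with parameter $\lambda_j$ and initial value $w_j(0)$, and put $\xi_n=0$ for $n\in\cN_C\cup O$. We define $W(\lambda,a)X$ as the list of the vectors
\begin{align}
&v_j(n)-\xi_n&&(n\in\cN,\ j\in\cI_n),\label{eq:rowC}\\
&\textstyle\sum_{j\in\cI_n}\nu_j(n)\,a_j\zeta_j(n)&&(n\in\cN_F).\label{eq:rowK}
\end{align}
The matrix $W$ has $6\,\#O$ more rows than columns. It is affine in $a$ and entire in $\lambda$. By Lemma \ref{lem:beam} a), it is bounded when $a$ and $\re\lambda$ are bounded. For $\omega\in\R$, let
\[
\sigma(\omega)=\min_{|X|=1}|W(i\omega s,a)X|.
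\]
For $\omega\ne0$, $\sigma(\omega)$ vanishes exactly when the network has a free vibration of frequency $\omega$ in which the nodes of $O$ do not move. Our task is to bound $\sigma$ from below.

Given $L\ge2$, let $(s,a)$ be uniformly distributed on $[1/L,L]^{2N}$, with probability $\PP$ and expectation $\EE$. A \emph{window} is a compact interval $I\subset[1/L,\infty)$ of length at most one. Put
\[
Y(\cG,O,I)=1+\sup_{\omega\in I}\sigma(\omega)^{-1}\in[1,\infty].
\]
Until Subsection \ref{sub:proof}, constants may depend on the network and on $L$, but not on $s$, $a$, $\omega$ or $I$. Exponents never depend on $L$.

\begin{definition}
A number $\theta\in(0,1)$ is an \emph{exponent} for $(\cG,O)$ if, for every $L$, the quantity $\EE[Y(\cG,O,I)^\theta]$ is bounded uniformly over the windows $I$.
\end{definition}

Any smaller positive number is then an exponent as well. We write $(\cG,o)$ for $(\cG,\{o\})$.

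\begin{proposition}\label{prop:exp}
For every network and every $o\in\cN_F$, the pair $(\cG,o)$ has an exponent. If every cycle passes through at least two nodes of $O$, then every $\theta\in(0,1)$ is an exponent for $(\cG,O)$.
\end{proposition}

We need two preliminary lemmas. Let $W^D$ be the square matrix obtained from $W$ by deleting the rows \eqref{eq:rowK} with $n\in O$, and let
\[
\Lambda=\Lambda(\cG,O)=\{\omega\in\R:\det W^D(i\omega s,a)=0\}.
\]
Then $i\Lambda$ is the spectrum of the skew-adjoint operator $\cA^D$ obtained by clamping all the ends located at $O$ and taking $K_n=0$ elsewhere.

\begin{lemma}\label{lem:dir}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Every interval of length one contains at most $C$ points of $\Lambda$.
\item $|X|\le C\big(1+\dist(\omega,\Lambda)^{-1}\big)|W^D(i\omega s,a)X|$ for $\omega\in\R\setminus\Lambda$.
\item $\PP(\dist(\omega,\Lambda)<\delta)\le C\delta$ for $\omega\ge1/(2L)$ and $\delta>0$.
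\end{enumerate}
\end{lemma}

\begin{proof}
a) By Lemma \ref{lem:beam} a) and variation of constants,
\begin{equation}\label{eq:voc}
\|y\|_\infty\le C\|(i\omega-\mathbb A)y\|\qquad\text{if $\omega\in\R$, $y\in\bH^1$ and $y_j(0)=0$ for all $j$}.
\end{equation}
Suppose that $[\omega,\omega+\delta]$ contains more than $12N$ points of $\Lambda$. Some nonzero combination $y$ of the corresponding eigenfunctions then has $y_j(0)=0$ for all $j$. By orthogonality $\|(i\omega-\mathbb A)y\|\le\delta\|y\|$, and \eqref{eq:voc} forces $\delta\ge c$.

b) Arbitrary values at the ends of the edges, of total size $r$, are attained by some $\tilde y\in\bH^1$ with
\begin{equation}\label{eq:lift}
\|\tilde y\|+\|(i\omega-\mathbb A)\tilde y\|\le Cr.
\end{equation}
Indeed, for each end, solve $\mathbb A\tilde y=i\omega\tilde y$ starting from the prescribed value and multiply by a fixed cutoff function. Now let $y_j=(v_j,a_j\zeta_j)$ be built from $X$, and let $r=|W^DX|$. We can choose $\tilde y$ satisfying \eqref{eq:lift} with $y-\tilde y\in D(\cA^D)$. The spectral theorem gives $\|y-\tilde y\|\le Cr/\dist(\omega,\Lambda)$. Finally, $|X|\le C(\|y\|+r)$ by Lemma \ref{lem:beam} a).

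c) We may assume $\delta\le1/(4L)$. Replacing $s$ by $ts$ replaces $\Lambda$ by $\Lambda/t$. Fix $a$ and $s^0\in[1/L,L]^N$, let $\Lambda^0$ be the corresponding set, and let $s=ts^0$ with $t\in[L^{-2},L^2]$. If $\dist(\omega,\Lambda)<\delta$, then $|\omega^0-t\omega|<L^2\delta$ for some $\omega^0\in\Lambda^0\cap[0,2L^2\omega]$. By a) there are at most $C\omega$ such points $\omega^0$, and each confines $t$ to an interval of length $2L^2\delta/\omega$. Integration in polar coordinates in $s$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $B\subset\R^d$ be a compact box and $u^0\in\CC^d$.
\begin{enumerate}[label=\alph*)]
\item Let $\mathcal F$ be a locally uniformly bounded family of entire functions on $\CC^d$ such that $\inf_{f\in\mathcal F}|f(u^0)|>0$. There are $C,\theta>0$ with $\meas\{u\in B:|f(u)|\le\delta\}\le C\delta^\theta$ for all $f\in\mathcal F$, $\delta>0$.
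\item Let $k\ge1$. There is $C$ such that $\meas\{u\in B:|f(u)|\le\delta|f(u^0)|\}\le C\delta^{1/k}$ for all $\delta>0$ and all polynomials $f$ of degree at most $k$ with $f(u^0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a), pass to the closure of $\mathcal F$, which is compact by Montel's theorem. In b), normalize the coefficient vector to have norm one, so that $|f(u^0)|\le C$. In both cases we have a compact set of nonzero entire functions. Given such a function $f$ and $u\in B$, some derivative of $f$ in a real direction, of some order $l\ge0$, is nonzero at $u$; in b), $l\le k$. Its real or imaginary part stays away from zero near $(f,u)$. If $l=0$, the sublevel sets are locally empty for small $\delta$. If $l\ge1$, use that a real function with $|\phi^{(l)}|\ge c$ on an interval satisfies $\meas\{|\phi|\le\delta\}\le C_l(\delta/c)^{1/l}$ (see \cite{CCW}). Fubini's theorem and a finite covering finish the proof.
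\end{proof}

\subsection{Three reductions}
We prove Proposition \ref{prop:exp} by removing an end, cutting at the observed nodes, or opening a cycle.

\begin{lemma}[Removing an end]\label{lem:leaf}
Let $o\in\cN_F$ be simple, and let its edge lead to $b$. If $N=1$, every $\theta\in(0,1)$ is an exponent for $(\cG,o)$. If $N\ge2$, and $\cG'$ is obtained by deleting $o$ and its edge, every exponent for $(\cG',b)$ is an exponent for $(\cG,o)$.
\end{lemma}

\begin{proof}
Call the edge $1$. The rows \eqref{eq:rowC} and \eqref{eq:rowK} at $o$ bound $w_1(o)$, so $\|w_1\|_\infty+|\xi_b|\le C|WX|$. This settles the case $N=1$. If $N\ge2$, then $b$ is not simple, hence not clamped. The remaining components $X'$ of $X$ satisfy $|W'X'|\le C|WX|$, where $W'$ is the matrix of $(\cG',b)$. Thus $Y(\cG,o,I)\le CY(\cG',b,I)$.
\end{proof}

\begin{lemma}[Cutting at observed nodes]\label{lem:cut}
Let the edges of $\cG$ be partitioned into connected subgraphs $\cG_1,\dots,\cG_k$, any two of which share only nodes of $O$. Suppose that each $\cG_l$ contains a node $o_l\in O$, and that its other nodes in $O$ are simple in $\cG_l$. Regard the latter as clamped in $\cG_l$. Then a common exponent for the pairs $(\cG_l,o_l)$ is an exponent for $(\cG,O)$.
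\end{lemma}

\begin{proof}
Let $X_l,W_l,Y_l,\Lambda_l$ refer to $(\cG_l,o_l)$. Every row of $W_l$ is a row of $W$, except for the sum \eqref{eq:rowK} at $o_l$. Put
\[
d_l=\min\Big\{1,\ \min_{l'\ne l}\,\min_{\omega\in I}\,\max\big(\dist(\omega,\Lambda_l),\dist(\omega,\Lambda_{l'})\big)\Big\}.
\]
Let $\omega\in I$. If $\dist(\omega,\Lambda_l)\ge d_l$, Lemma \ref{lem:dir} b) gives $|X_l|\le C|WX|/d_l$. Otherwise $\dist(\omega,\Lambda_{l'})\ge d_l$, and so $|X_{l'}|\le C|WX|/d_l$, for every $l'\ne l$. The row \eqref{eq:rowK} of $W$ at $o_l$ then gives $|W_lX_l|\le C|WX|/d_l$. In both cases $|X_l|\le CY_l|WX|/d_l$. Therefore
\[
Y(\cG,O,I)^\theta\le C\sum_lY_l^\theta d_l^{-\theta}.
\]
Condition on the parameters of $\cG_l$, which determine $Y_l$ and $\Lambda_l$. If $d_l<\delta\le1/(2L)$, then some $\Lambda_{l'}$ comes within $2\delta$ of one of the at most $C$ points of $\Lambda_l$ lying within $\delta$ of $I$. By independence and Lemma \ref{lem:dir} c), this has conditional probability at most $C\delta$. As $\theta<1$, the conditional expectation of $d_l^{-\theta}$ is bounded. Hence $\EE[Y_l^\theta d_l^{-\theta}]\le C\,\EE[Y_l^\theta]$.
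\end{proof}

When $o$ lies on a cycle, the forces arriving at $o$ from the two sides are not independent and may cancel. Since there is a continuum of frequencies, it is not enough to show that this is unlikely at each one. We use the six extra rows of $W$ to reduce the window to a few frequencies that do not depend on one of the impedances, and then vary that impedance.

\begin{lemma}[Opening a cycle]\label{lem:cycle}
Let the edge $1$ join $o\in\cN_F$ to $b$, and suppose that the network $\cG'$ with the same nodes and the edges $2,\dots,N$ is connected. If $(\cG',o)$ has an exponent, then so does $(\cG,o)$.
\end{lemma}

\begin{proof}
Let $\theta'$ be an exponent for $(\cG',o)$. Among the coordinates of $X$ we use $w_1(o)$ in place of $w_1(0)$, which changes $\sigma$ by a bounded factor. Delete from $W$ the six rows $v_1(b)-\xi_b$, and call the resulting square matrix $W_\flat$. We claim that
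\begin{equation}\label{eq:det}
\det W_\flat(\lambda,a)=a_1^6\,D(\lambda,a'),\qquad a'=(a_2,\dots,a_N),
\end{equation}
where $D$ does not depend on $a_1$. Indeed, the six rows $v_1(o)$ contain only an identity block, in the columns $v_1(o)$. Strike out these rows and columns. The six columns $\zeta_1(o)$ then have nonzero entries only in the rows \eqref{eq:rowK} at $o$ and $b$. These entries are proportional to $a_1$, and $a_1$ occurs nowhere else.

\subsubsection*{Step 1: A lower bound at complex frequencies}
We show that there are $h\ge1$ and $c>0$, independent of $L$, such that
\begin{equation}\label{eq:complex}
|D(\lambda,\mathbf 1)|\ge c\qquad\text{whenever }\re\lambda_1=0\text{ and }\re\lambda_2=\dots=\re\lambda_N=h,
\end{equation}
where $\mathbf 1=(1,\dots,1)$. Take all $a_j=1$, and put
\[
r=|W_\flat X|,\qquad Z^2=\sum_{j\ge2}\big(|w_j(0)|^2+|w_j(\ell_j)|^2\big).
\]
The constants in this step do not depend on $h\ge1$. Every node is an end of an edge $j\ge2$, so $|\xi|\le C(Z+r)$. For $j\in\cI_o\setminus\{1\}$, Lemma \ref{lem:beam} c) gives $|\zeta_j(o)|\le C(r+e^{-ch}Z)$. The rows at $o$ and Lemma \ref{lem:beam} a) then yield
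\[
\|w_1\|_\infty\le C(r+e^{-ch}Z).
\]
Sum Lemma \ref{lem:beam} b) over $j\ge2$, replace $v_j(n)$ by $\xi_n$, and use the rows \eqref{eq:rowK}:
\begin{align*}
cZ^2&\le\sum_{n}\ \sum_{j\in\cI_n\setminus\{1\}}\nu_j(n)\re\langle v_j(n),\zeta_j(n)\rangle\\
&\le CrZ+C|\xi|\,(r+\|w_1\|_\infty)\le C(Z+r)(r+e^{-ch}Z).
\end{align*}
For large $h$ this gives $Z\le Cr$, and then $|X|\le Cr$. So all the singular values of $W_\flat$ are bounded below, and \eqref{eq:complex} follows.

\subsubsection*{Step 2: One real frequency}
Put $f(\omega)=D(i\omega s,a')$. We claim that there is $\theta_1\in(0,1]$ such that
\begin{equation}\label{eq:fixed}
\PP\big(|f(\omega)|\le\delta\ \big|\ s_1\big)\le C\delta^{\theta_1}\qquad\text{for all }\omega\ge1/(2L),\ \delta>0\text{ and }s_1.
\end{equation}
The entire functions $u\mapsto D\big(i(\phi_1,\phi'+u),\mathbf 1\big)$ on $\CC^{N-1}$, indexed by $(\phi_1,\phi')\in\R^N$, are locally uniformly bounded. By \eqref{eq:complex} they are bounded below at $u^0=-ih\mathbf 1$. Lemma \ref{lem:sub} a) on $[0,1]^{N-1}$ gives a power $\theta$ independent of $L$. The vector $\omega(s_2,\dots,s_N)$ is uniformly distributed on a cube of side at least $c$. Covering this cube by unit cubes, we get
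\[
\PP\big(|D(i\omega s,\mathbf 1)|\le\delta^{1/2}\ \big|\ s_1\big)\le C\delta^{\theta/2}.
\]
For $s$ outside this event, $D(i\omega s,\cdot)$ is a polynomial of degree at most $6\,\#\cN$ whose modulus at $\mathbf 1$ exceeds $\delta^{1/2}$. By Lemma \ref{lem:sub} b), the probability in $a'$ that $|f(\omega)|\le\delta$ is at most $C\delta^{1/(12\#\cN)}$. This proves \eqref{eq:fixed}.

\subsubsection*{Step 3: Reduction to a few frequencies}
Let $d$ be the number of columns of $W$. Fix a window $I$ and a small $\delta>0$, and set
\[
\eta=\delta^{\theta_1/2},\qquad\epsilon=\eta^{1/(4d)},\qquad\text{so that }\delta\le\eta\le\epsilon.
\]
The functions $f(\omega)$ and $W(i\omega s,a)$ are holomorphic and bounded by $C$ on $\{|\im\omega|\le3\}$. Hence $f$ and $\sigma$ are uniformly Lipschitz on $\R$. Let $\Lambda_1$ be the set of frequencies of the beam $1$ clamped at both ends; it depends only on $s_1$. Consider the events
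\begin{align*}
\mathcal E_1&:\ \meas\{\omega\in I:|f(\omega)|\le3\delta\}>\eta,\\
\mathcal E_2&:\ Y(\cG',o,I)>1/\epsilon,\\
\mathcal E_3&:\ |f(\omega)|\le3\delta\text{ and }\dist(\omega,\Lambda_1)<\epsilon\text{ for some }\omega\in I.
\end{align*}
None of them depends on $a_1$. By \eqref{eq:fixed}, Fubini's theorem and Markov's inequality, $\PP(\mathcal E_1)\le C\delta^{\theta_1}/\eta=C\eta$. By hypothesis, $\PP(\mathcal E_2)\le C\epsilon^{\theta'}$. On $\mathcal E_3$, we have $|f|\le C\epsilon$ at one of the at most $C$ points of $\Lambda_1$ lying within $\epsilon$ of $I$. These points are determined by $s_1$, so \eqref{eq:fixed} gives $\PP(\mathcal E_3)\le C\epsilon^{\theta_1}$.

Fix $(s,a')$ outside the three events. By Cauchy's estimates, a Taylor polynomial $\tilde f$ of $f$ at the midpoint of $I$, of degree at most $C\log(1/\delta)$, satisfies $|f-\tilde f|\le\delta$ on $I$. The set $\{\omega\in I:|\tilde f(\omega)|^2\le4\delta^2\}$ is a union of at most $C\log(1/\delta)$ intervals. It contains $I\cap\{|f|\le\delta\}$ and is contained in $\{|f|\le3\delta\}$, so each interval has length at most $\eta$. Choose a point $\omega_k$ in each of them. \emph{These points do not depend on $a_1$.}

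Since $W_\flat$ is bounded, \eqref{eq:det} gives $\sigma(\omega)\ge c_0|f(\omega)|$. Thus, if $\sigma(\omega)\le c_0\delta$ for some $\omega\in I$, then $\omega$ is within $\eta$ of some $\omega_k$, and
\begin{equation}\label{eq:few}
\sigma(\omega_k)\le C\eta.
\end{equation}

\subsubsection*{Step 4: The remaining impedance}
Fix $k$, and regard $W=W(i\omega_ks,a)$ as a function of $a_1\in\R$. Let $X'$ consist of the components of $X$ other than $w_1(o)$. At $a_1=0$, the rows of $WX$ other than $v_1(o)$ and $v_1(b)-\xi_b$ are those of the matrix of $(\cG',o)$ applied to $X'$. Outside $\mathcal E_2$ we therefore have $|X'|\le\epsilon^{-1}|WX|$, and hence $|v_1(o)|+|v_1(b)|\le C\epsilon^{-1}|WX|$. Outside $\mathcal E_3$ we have $\dist(\omega_k,\Lambda_1)\ge\epsilon$. Lemma \ref{lem:dir} b) for the beam $1$ clamped at both ends, in which $a_1$ plays no role, gives
\[
|X|\le C\epsilon^{-2}|WX|\qquad\text{at }a_1=0.
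\]
Now $\Delta(a_1)=\det(W^*W)$ is a polynomial of degree at most $24$, because $a_1$ occurs in only twelve columns of $W$. We have just shown that $\Delta(0)\ge c\epsilon^{4d}=c\eta$. On the other hand, $\Delta(a_1)\le C\sigma(\omega_k)^2$ on $[1/L,L]$. So \eqref{eq:few} implies $\Delta(a_1)\le C\eta\,\Delta(0)$, which has probability at most $C\eta^{1/24}$ in $a_1$ by Lemma \ref{lem:sub} b).

Summing over $k$ and integrating in $(s,a')$, we obtain
\[
\PP\Big(\min_I\sigma\le c_0\delta\Big)\le C\big(\eta+\epsilon^{\theta'}+\epsilon^{\theta_1}+\eta^{1/24}\log(1/\delta)\big)\le C\delta^{\theta_2}
\]
for some $\theta_2\in(0,1)$ independent of $L$ and $I$. Every $\theta\in(0,\theta_2)$ is an exponent for $(\cG,o)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
We prove the first assertion by induction on $N$. If $o$ is simple, which includes the case $N=1$, use Lemma \ref{lem:leaf}. Otherwise choose an edge at $o$. If its removal leaves the graph connected, use Lemma \ref{lem:cycle}. If not, $\cG$ is the union of two networks with fewer edges that share only $o$, and Lemma \ref{lem:cut} applies. For a tree, Lemma \ref{lem:cycle} is never used, so every $\theta\in(0,1)$ is an exponent.

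For the second assertion, consider the equivalence relation on edges generated by sharing a node outside $O$, and let the $\cG_l$ be its classes. They are connected, and each contains a node of $O$ because $\cG$ is connected. If two edges of $\cG_l$ met at $o\in O$, their other ends would coincide outside $O$ or be joined by a path avoiding $O$. This would give a cycle with only one node in $O$. Hence the nodes of $O$ are simple in $\cG_l$. A cycle in $\cG_l$ would then avoid $O$, so $\cG_l$ is a tree. Lemma \ref{lem:cut} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}\label{sub:proof}
Let $\theta$ be an exponent for $(\cG,O)$ and let $\alpha>2/\theta$. For each integer $L\ge2$, the variable $Y$ is almost surely finite on each window, and
\[
\sum_{k\ge1}\PP\big(Y(\cG,O,[k,k+1])>k^{\alpha/2}\big)\le C\sum_{k\ge1}k^{-\alpha\theta/2}<\infty.
\]
Apply the Borel--Cantelli lemma and let $L\to\infty$. For almost every $(s,a)\in(0,\infty)^{2N}$ there is $c>0$ such that
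\begin{equation}\label{eq:sigma}
\sigma(\omega)>0\quad(\omega>0),\qquad \sigma(\omega)\ge c\,\omega^{-\alpha/2}\quad(\omega\ge1).
\end{equation}
Let $\theta_0$ be a common exponent for the pairs $(\cG,o)$, and set $\alpha_0=2/\theta_0$. Let $\mathcal P$ be the set of parameters for which \eqref{eq:sigma} holds in the following countably many cases: $O$ is a single node and $\alpha>\alpha_0$ is rational; or $O$ contains two nodes of every cycle and $\alpha>2$ is rational. By Proposition \ref{prop:exp}, $\mathcal P$ has full measure.

Fix a parameter in $\mathcal P$ and a feedback. Let $O$ consist of one damped node, or of all of them if every cycle contains two. Let $\omega>0$, $y\in D(\cA)$ and $f=(i\omega-\cA)y$. Let $y^f$ solve $(i\omega-\mathbb A)y^f=f$ with $y_j^f(0)=0$, so that $\|y^f\|_\infty\le C\|f\|$ by \eqref{eq:voc}. Build $X$ from the solutions of \eqref{eq:ode} given by $y-y^f$, and from $\xi_n=v(n)$ for $n\in\cN_F\setminus O$. By \eqref{eq:nodal} and \eqref{eq:diss},
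\[
|W(i\omega s,a)X|\le C\Big(\|f\|+\sum_{n\in O}|v(n)|+\sum_{n\in\cN_F}|K_nv(n)|\Big)\le C\big(\|f\|+\|f\|^{1/2}\|y\|^{1/2}\big).
\]
As $\|y\|\le C(|X|+\|f\|)$, Young's inequality gives $\|y\|\le C(1+\sigma(\omega)^{-1})^2\|f\|$. The resolvent of $\cA$ is compact, so $i\omega$ is not in the spectrum, and \eqref{eq:res} follows from \eqref{eq:sigma}. Negative frequencies follow by complex conjugation. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:nonlin}

The parameters, the feedback and $\alpha$ are now fixed. The nonlinear terms need not satisfy the nodal conditions, so their spatial regularity alone yields no decay. We use their regularity in time instead.

\subsection{Linear decay and local existence}
The theorem of Borichev and Tomilov \cite[Th.~2.4]{BT} states the following. If a bounded semigroup on a Hilbert space has a generator $B$ with no spectrum on $i\R$ and $\|(i\omega-B)^{-1}\|=O(|\omega|^\alpha)$, then $\|e^{tB}B^{-1}\|=O(t^{-1/\alpha})$. It applies to $\cA_0$. Moreover, solving $\cA_0u=Pf$ for $\partial_xu$ shows that
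\begin{equation}\label{eq:ell}
\|\cA_0^{-1}Pf\|_{\bH^{l+1}}\le C\|f\|_{\bH^l}\qquad(l\ge0).
\end{equation}
Together with the semigroup property, this gives, for integers $0\le l\le k$,
\begin{equation}\label{eq:lindecay}
\|\cA_0^{-k}S(t)Pf\|_{\bH^l}\le C(1+t)^{-(k-l)/\alpha}\|f\|.
\end{equation}

The equations \eqref{eq:pde} have the symmetric form
\begin{equation}\label{eq:sym}
Q(x,y)\partial_ty=J\partial_xy+B(x)y+g(x,y),\qquad
J=\begin{bmatrix}0&\mathbb I\\ \mathbb I&0\end{bmatrix},\quad
B=\begin{bmatrix}0&-\ad_\tau^\intercal\\ \ad_\tau&0\end{bmatrix},
\end{equation}
where $Q=\diag\big(\rho\bM,\kappa^{-1}(\nabla^2_z\Phi)(x,z/\kappa)\big)$ and $g=O(|y|^2)$ are smooth. Fix $r_0\in(0,1]$ such that $Q$ is uniformly positive definite for $|y|\le2r_0$. With $\tilde g=(0,\gamma-\kappa^{-1}\bC z)=O(|y|^2)$, we can also write
\begin{equation}\label{eq:F}
\partial_ty=\cA y+F,\qquad F=Q_0^{-1}\big(g(x,y)-\partial_t\tilde g(x,y)\big).
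\end{equation}
If $q=0$, then $Q=Q_0$ and $\tilde g=0$.

We use the local existence theorem for quasilinear symmetric hyperbolic systems with a noncharacteristic boundary and linear maximally dissipative boundary conditions \cite[App.~A]{Schochet}. In our setting it reads as follows.

\begin{theorem}[Schochet]\label{thm:local}
Let $m\ge2$, and let $y^0\in\bH^m$ satisfy $\|y^0\|_\infty\le r_0$ and Definition \ref{def:adm} (i). Then \eqref{eq:pde}--\eqref{eq:nodal} has a unique solution in $\bigcap_{k=0}^mC^k([0,T];\bH^{m-k})$ with datum $y^0$, where $T>0$ depends only on a bound for $\|y^0\|_{\bH^m}$.
\end{theorem}

To check the hypotheses, cut each edge at its midpoint and map each half onto $[0,1]$, with the node at $0$. This gives one symmetric system on $[0,1]$. The matrix in front of $\partial_x$ is constant and invertible, with as many positive as negative eigenvalues. The boundary conditions are \eqref{eq:nodal} at $0$ and the continuity of $y$ across the midpoints at $1$. Each defines a subspace of half the dimension on which the boundary form is dissipative, so each is maximally dissipative.

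\subsection{Nonlinear estimates}
Set $U(t)=\|y(t)\|_{\bW^{q,\infty}}$.

\begin{lemma}\label{lem:nl}
Let $m\ge2$, and let $y$ be a solution with the regularity of Theorem \ref{thm:local} and with $\|y(t)\|_{\bW^{1,\infty}}\le r_0$ on $[0,T]$. With constants independent of $T$:
\begin{enumerate}[label=\alph*)]
\item $c\|y\|_{\bH^m}\le\sum_{k=0}^m\|\partial_t^ky\|\le C\|y\|_{\bH^m}$;
\item $\|F\|\le CU\|y\|$, and $\|\partial_t^kF\|_{\bH^l}\le CU\|y\|_{\bH^m}$ for $k+l\le m-q$;
\item $\|y(t)\|_{\bH^m}\le C\|y^0\|_{\bH^m}\exp\big(C\int_0^tU\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{monomial} of degree $r\ge1$ and weight $k=k_1+\dots+k_r$ an expression
\[
\psi(x,y)[\partial_x^{k_1}y,\dots,\partial_x^{k_r}y],
\]
where $\psi(x,y)$ is an $r$-linear map depending smoothly on $(x,y)$. By \eqref{eq:sym}, a derivative in $x$ or $t$ turns a monomial into a sum of monomials, without lowering the degree and raising the weight by at most one. By the Gagliardo--Nirenberg inequalities, the $L^2$ norm of a monomial is at most
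\begin{equation}\label{eq:gn1}
C\|y\|_\infty^{r-1}\|y\|_{\bH^k}.
\end{equation}
If at least two of the indices $k_1,\dots,k_r$ are positive, the same inequalities applied to $\partial_xy$ give the bound
\begin{equation}\label{eq:gn2}
C\|\partial_xy\|_\infty\|y\|_{\bH^{k-1}}.
\end{equation}

By induction on $k\ge1$, $\partial_t^ky-(Q^{-1}J)^k\partial_x^ky$ is a sum of monomials which have either weight at most $k-1$, or weight $k$ and at least two positive indices. Its norm is thus at most $C\|y\|_{\bH^{k-1}}$. This proves a). The first bound in b) is immediate from \eqref{eq:F}. The second follows from \eqref{eq:gn1}, since $g$ and $\tilde g$ are monomials of degree $2$ and weight $0$.

For c), let $0\le k\le m$. The function $y^{(k)}=\partial_t^ky$ solves
\[
Q\partial_ty^{(k)}=J\partial_xy^{(k)}+By^{(k)}+f_k,\qquad
f_k=\partial_t^kg-\sum_{l=1}^k\binom kl(\partial_t^lQ)\,\partial_t^{k+1-l}y.
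\]
The sum vanishes if $q=0$. In any case its monomials have degree at least $2$ and weight at most $k+1$, and those of weight $k+1$ have at least two positive indices. So $\|f_k\|\le CU\|y\|_{\bH^m}$ by \eqref{eq:gn1} and \eqref{eq:gn2}. Moreover $\|\partial_tQ\|_\infty\le CU$, the matrix $B$ is skew-symmetric, and the conditions \eqref{eq:nodal} are dissipative and preserved by $\partial_t$. Hence $E_m=\sum_{k\le m}\sum_j\int\langle Qy^{(k)},y^{(k)}\rangle\,dx$ satisfies
\[
E_m(t)\le E_m(0)+C\int_0^tUE_m.
\]
For $k=m$ the computation is justified by performing it on time difference quotients of $y^{(m-1)}$, whose source terms converge to $f_m$ in $C^0_t\bL^2$. Gronwall's inequality and a) give c).
\end{proof}

\subsection{End of the proof}
Put
\[
\mu=m-q,\qquad \beta=\frac{m-2q-\frac12}{\alpha}>1,\qquad e_0=\|y^0\|_{\bH^m}.
\]
Note that $m\ge3$ and $\mu\ge q+1$. Suppose that the solution exists on $[0,T]$ and satisfies $\|y(t)\|_{\bH^m}\le\delta$ there. For small $\delta$, Lemma \ref{lem:nl} applies, and so does Lemma \ref{lem:slave} by Subsection \ref{sub:config}.

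\subsubsection*{Step 1: Representation of the solution}
For $k<\mu$ we have $y^{(k)}\in D(\cA)$ and $y^{(k+1)}=\cA y^{(k)}+\partial_t^kF$. Applying $\cA_0^{-1}P$ and iterating,
\begin{equation}\label{eq:rep}
Py=\cA_0^{-\mu}Py^{(\mu)}-\sum_{k=0}^{\mu-1}\cA_0^{-k-1}P\partial_t^kF.
\end{equation}
Since $\partial_t^{\mu-1}F\in C^1_t\bL^2$, we may differentiate Duhamel's formula for $y^{(\mu-1)}$:
\begin{equation}\label{eq:duh}
y^{(\mu)}(t)=S(t)y^{(\mu)}(0)+\int_0^tS(t-t')\,\partial_t^\mu F(t')\,dt'.
\end{equation}

\subsubsection*{Step 2: Global existence}
We estimate $y=\Pi y+Py$ in $\bW^{q,\infty}$. The first term is at most $C\|y\|^2\le C\delta U$, by Lemma \ref{lem:slave}. By \eqref{eq:ell} and Lemma \ref{lem:nl} b), the sum in \eqref{eq:rep} is bounded in $\bH^{q+1}$ by
\[
C\|F\|_{\bH^q}+C\sum_{1\le k<\mu}\|\partial_t^kF\|\le C\delta U.
\]
Finally, \eqref{eq:lindecay} and the inequality $\|u\|_{\bW^{q,\infty}}^2\le C\|u\|_{\bH^q}\|u\|_{\bH^{q+1}}$ give
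\[
\|\cA_0^{-\mu}S(t)Pf\|_{\bW^{q,\infty}}\le C(1+t)^{-\beta}\|f\|.
\]
Inserting \eqref{eq:duh} in \eqref{eq:rep}, we obtain
\[
U(t)\le Ce_0(1+t)^{-\beta}+C\delta U(t)+C\delta\int_0^t(1+t-t')^{-\beta}U(t')\,dt'.
\]
Because $\beta>1$, we have $\int_0^t(1+t-t')^{-\beta}(1+t')^{-\beta}dt'\le C(1+t)^{-\beta}$. For $\delta$ small, independently of $T$, it follows that
\begin{equation}\label{eq:U}
U(t)\le Ce_0(1+t)^{-\beta}\qquad\text{on }[0,T].
\end{equation}
Lemma \ref{lem:nl} c) now gives $\|y(t)\|_{\bH^m}\le Ce_0\exp(Ce_0)$, which is at most $\delta/2$ if $\varepsilon$ is small. By continuity and Theorem \ref{thm:local}, the solution is global, and \eqref{eq:U} and the first bound in \eqref{eq:decay} hold for all $t$.

\subsubsection*{Step 3: Decay of the energy}
Write
\[
y(t)=\Pi y(t)+S(t/2)Py(t/2)+\int_{t/2}^tS(t-t')PF(t')\,dt',
\]
and insert \eqref{eq:rep} at time $t/2$. By \eqref{eq:lindecay}, the term containing $y^{(\mu)}$ is at most $Ce_0(1+t)^{-\mu/\alpha}$. The terms with $k\ge1$ are at most $Ce_0^2(1+t)^{-\beta-2/\alpha}$, and $\beta+2/\alpha\ge\mu/\alpha$. For the term $k=0$ and for the integral we use $\|F\|\le CU\|y\|$ and \eqref{eq:U}, and for $\Pi y$ we use Lemma \ref{lem:slave}. Altogether,
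\[
\|y(t)\|\le Ce_0(1+t)^{-\mu/\alpha}+Ce_0\sup_{t/2\le t'\le t}\|y(t')\|.
\]
Multiply by $(1+t)^{\mu/\alpha}$ and take the supremum over $[0,T]$. For small $\varepsilon$ the last term is absorbed, and the second bound in \eqref{eq:decay} follows.

\subsubsection*{Step 4: Configurations and smooth data}
By \eqref{eq:U}, $\|v(t)\|_\infty$ is integrable, so the solution of $\partial_tG=Gv$ converges uniformly. The function $H=GG_*^{-1}$ is continuous on $\cG$, and $H^{-1}\partial_xH=G_*\gamma G_*^{-1}$ tends to zero uniformly. Hence the limit of $H$ is a constant, which equals $\mathbb I$ if some node is clamped.

Suppose finally that $y^0$ is admissible of every order, and let $m'>m$. Since $\|y\|_{\bW^{1,\infty}}\le r_0$ and $U$ is integrable, Theorem \ref{thm:local} and Lemma \ref{lem:nl} c) show that $y$ remains in $\bH^{m'}$ and is bounded there. As $m'$ is arbitrary, interpolation with \eqref{eq:decay} gives $\|y(t)\|_{\bH^{m'}}\to0$. We may therefore apply \eqref{eq:decay} with $m'$ in place of $m$, starting from a late time. So $\|y(t)\|$ decays faster than any power, and by interpolation so does every Sobolev norm. \qed

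\section{Conclusion}

Cycles and multiple supports obstruct the exponential stabilization of a frame, but not its stabilization. After an arbitrarily small adjustment of the densities and stiffnesses, one damper at any unclamped node brings all small regular motions to rest, for linear and nonlinear elastic laws alike.

The result is local, and its constants depend on the parameters. When a cycle carries fewer than two dampers, our $\alpha_0$ is not explicit and the proof lets it grow with the network; its optimal value is not determined here. Nor do we treat loaded or prestressed equilibria, or a single damper of rank less than six. For a loaded equilibrium, changing one stiffness moves the equilibrium itself, and the factorization \eqref{eq:det} is lost.

\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{app}

\subsubsection*{Proof of a)}
The number of independent cycles is $N-\#\cN+1$, so the hypothesis means that $N>\#\cN_F$. Write \eqref{eq:ode} as $w'=(\lambda A_j+B_j)w$. The matrix $A_j$ is diagonalizable with real eigenvalues, and $B_j$ is block diagonal. As $\phi\to\infty$, the bounded function $x\mapsto e^{-i\phi xA_j}B_je^{i\phi xA_j}$ converges weakly to $\bar B_j=\sum_\pi\pi B_j\pi$, where $\pi$ runs over the spectral projections of $A_j$. Consequently
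\[
e^{-i\phi\ell_jA_j}\,e^{\ell_j(i\phi A_j+B_j)}\longrightarrow e^{\ell_j\bar B_j}.
\]
The matrix $\diag(\mathbb I,-\mathbb I)$ anticommutes with $A_j$ and commutes with $B_j$. It therefore commutes with $\bar B_j$, which is thus block diagonal.

By simultaneous Diophantine approximation there are $\omega_k\to\infty$ with $e^{i\omega_ks_j\ell_jA_j}\to\mathbb I$ for all $j$. Along this sequence the transfer matrices of \eqref{eq:ode} converge to block diagonal matrices. Take $v_j(0)=0$. Since $6N>6\,\#\cN_F$, there is a nonzero choice of $(\zeta_j(0))_j$ for which all the sums \eqref{eq:rowK} vanish in the limit. We correct the end values by \eqref{eq:lift} and normalize. This gives $y^k=(v^k,z^k)$ such that
\[
\|y^k\|=1,\qquad\|(i\omega_k-\mathbb A)y^k\|\to0,
\]
where $v^k$ vanishes at all nodes and the force sums in \eqref{eq:nodal} vanish. Hence $y^k$ and $u^k=(v^k,0)$ belong to $D(\cA)\cap D(\cA^*)$, where $\cA^*=-\cA$. Also $\|u^k\|_{\bH^1}\le C\omega_k$. Pairing $(i\omega_k-\cA)y^k$ with $(v^k,-z^k)$ gives $\|(v^k,0)\|^2-\|(0,z^k)\|^2\to0$, so $\|u^k\|^2\to\frac12$. For fixed $t$, we have $S(t)^*y^k-e^{-i\omega_kt}y^k\to0$, and therefore
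\begin{equation}\label{eq:low}
\omega_k^{-1}\,|\langle\cA S(t)u^k,y^k\rangle|\longrightarrow\tfrac12.
\end{equation}

The data $\delta\re u^k$ and $\delta\im u^k$ have zero strain and are admissible of order $1$. Suppose that the exponential estimate holds. By Duhamel's formula, the corresponding solutions divided by $\delta$ converge in $\bL^2$, as $\delta\to0$, to the solutions of the linear system. Weak lower semicontinuity gives $\|S(t)u^k\|_{\bH^1}\le Ce^{-\beta t}\omega_k$. For large $t$ this contradicts \eqref{eq:low}.

\subsubsection*{Proof of b)}
Let $\mathbf e=(1,0,0)$. For axial motions $v=(V\mathbf e,0)$, $z=(Z\mathbf e,0)$, all the terms of \eqref{eq:pde} containing $\ad$ vanish. The nonlinear system thus reduces exactly to
\[
\rho_j\partial_tV=\partial_xZ,\qquad \kappa_j^{-1}\partial_tZ=\partial_xV.
\]
With the nodal conditions, this has a nonzero solution $e^{\lambda t}\psi(x)$ whenever
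\[
a_1T_2+a_2T_1+T_1T_2=0,\qquad T_j=\tanh(s_j\lambda).
\]
For $\lambda\ne0$, the real and imaginary parts of $\psi$ are admissible of every order. Indeed, the axial displacement $V/\lambda$ is continuous and vanishes at $\pm1$.

If $s_1/s_2$ is rational, we can take $\lambda=i\omega\neq0$ with $s_1\omega,s_2\omega\in\pi\mathbb Z$. This gives the periodic solutions.

For any $s$, Dirichlet's theorem provides arbitrarily large $\omega$ with $s_1\omega\in\pi\mathbb Z$ and $s_2\omega\in\delta+\pi\mathbb Z$, where $|\delta|\le C/\omega$. For $\lambda=i\omega+u$ we have $T_1=\tanh(s_1u)$ and $T_2=\tanh(s_2u+i\delta)$. The implicit function theorem gives a root with
\[
u=-\frac{ia_1\delta}{a_1s_2+a_2s_1}+O(\delta^2),\qquad\text{so that }\re\lambda\ge-C\omega^{-2}.
\]
Moreover $\|\psi\|_{\bH^m}\le C\omega^m\|\psi\|$. Apply the assumed estimate to small multiples of $\re\psi$ and $\im\psi$, at time $t=\omega^2$. It yields $c\le C\omega^{m-2\beta}$ for arbitrarily large $\omega$, and hence $\beta\le m/2$. \qed

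\end{document}
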